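# The Bayesian regret of Gaussian process bandits is Θ(√T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal expected regret for maximizing a sample path of a Gaussian process from $T$ noisy evaluations. It is of exact order $\sigma\sqrt T$, where $\sigma$ is the noise level. This holds in every dimension, for the Matérn kernel of every smoothness $\nu>0$ and for the squared exponential kernel. It also holds for Brownian motion. Unmodified Thompson sampling attains the rate, with no logarithmic factor. The starting point is the Cameron–Martin counting argument that van der Vaart and van Zanten used to derive posterior contraction rates. We apply it to the location of the maximum.

## 1. Introduction

### 1.1 The problem

Let $f$ be a centred Gaussian process with continuous paths on $[0,1]^d$, and let $\mathcal X\subseteq[0,1]^d$ be nonempty and compact. In round $t$ a policy chooses $x_t\in\mathcal X$, using past observations and independent randomization. It then observes $y_t=f(x_t)+\sigma\xi_t$, where $\sigma>0$ and the $\xi_t$ are independent standard normal variables.

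Let $x^*$ be the lexicographically first maximizer of $f$ on $\mathcal X$, and put
$$\Delta(x)=f(x^*)-f(x),\qquad R_T=\sum_{t=1}^T\Delta(x_t).$$
The *Bayesian regret* is $\mathbb ER_T$, where the expectation includes $f$. *Thompson sampling* draws a fresh function from the posterior in each round and plays its lexicographically first maximizer on $\mathcal X$.

We consider three classes of priors. In the first two, $f$ is stationary with covariance $k(x-x')$, where $k(x)=\int e^{i\omega\cdot x}S(\omega)\,d\omega$ and $k(0)=1$.

* **(M)** $c(1+|\omega|)^{-2\nu-d}\le S(\omega)\le C(1+|\omega|)^{-2\nu-d}$ for some $\nu>0$. This includes all Matérn kernels.
* **(S)** $\int|\omega|^{4+\epsilon}S(\omega)\,d\omega<\infty$ for some $\epsilon>0$. This includes the squared exponential (SE) kernel, and (M) with $\nu>2$.
* **(W)** $d=1$ and $f$ is standard Brownian motion.

### 1.2 Previous results

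The classical bounds of Srinivas, Krause, Kakade and Seeger [2] for GP-UCB, and of Russo and Van Roy [3] for Thompson sampling, have the form $\tilde O(\sqrt{T\gamma_T})$. Here $\gamma_T$ is the maximum information gain. For Matérn kernels they give $\tilde O(T^{(\nu+d)/(2\nu+d)})$ [4, 7]. Shekhar and Javidi [9] gave bounds in terms of a random near-optimality dimension of the path. The sharper results are as follows.

* **Scarlett [5]** treated $d=1$ with the SE kernel or $\nu>2$. He proved a lower bound $\Omega(\sigma\sqrt T)$. He also proved an upper bound $O(\sigma\sqrt{T\log T})$ outside a set of paths of small fixed probability.
* **Wang, Tan and Scarlett [6]** treated Brownian motion. They placed the Bayesian regret between $\Omega(\sigma\sqrt{T/\log T})$ and $O(\sigma\sqrt T\log T)$, with the same gap for simple regret.
* **Iwazaki [7]** proved high-probability bounds for GP-UCB in every dimension. They are $O(\sqrt T\log T)$ for the SE kernel, and $\tilde O(\sqrt T)$ for Matérn kernels with $2\nu+d\le\nu^2$. The constants depend on the failure probability in an unquantified way, so these are not bounds on $\mathbb ER_T$. He lists the expected regret and the smoothness restriction as open problems.
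* **Takeno and Iwazaki [8]** extended the high-probability $\tilde O(\sqrt T)$ bounds to all $\nu>2$ and to Thompson sampling.

Two very recent preprints are related. The first [11] bounds the size of near-maximizer sets in the canonical metric of a Gaussian process. The title of the second [12] announces a nearly tight Bayesian regret bound for a variant of UCB. Its text was not available to me, so I cannot compare with it in detail.

### 1.3 New results

**Theorem 1 (upper bound).** Assume (M), (S) or (W), and let $0<\zeta\le1/2$. There is a constant $C$, depending only on the prior and on $\zeta$, with the following property. For every compact $\mathcal X\subseteq[0,1]^d$, every $\sigma>0$ and all $t,T\ge1$, Thompson sampling satisfies
$$\mathbb E\Delta(x_t)\le C\big(\sigma t^{-1/2}+t^{-1+\zeta}\big),\qquad \mathbb ER_T\le C\big(\sigma\sqrt T+T^{\zeta}\big).$$

**Theorem 2 (lower bound).** Assume (M), (S) or (W), and let $\mathcal X=[0,1]^d$. There is $c>0$, depending only on the prior, such that every policy satisfies
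$$\mathbb ER_T\ge c\min(\sigma\sqrt T,\,T).$$
Under (W), or (M) with $\nu<2$, every point $z$ recommended after $T$ rounds also satisfies $\mathbb E\Delta(z)\ge c\min(\sigma/\sqrt T,1)$.

**Corollary 3.** Let $\mathcal X=[0,1]^d$ and $T^{-1/2+\zeta}\le\sigma\le\sqrt T$. For all the priors above, the optimal Bayesian regret is $\Theta(\sigma\sqrt T)$, and Thompson sampling attains it. Under (W), or (M) with $\nu<2$, the optimal simple regret $\mathbb E\Delta(z)$ is $\Theta(\sigma/\sqrt T)$, and the last Thompson query attains it.

These results close the logarithmic gaps in [5] and [6]. They remove the logarithms and the smoothness restriction from the rates in [7, 8], and they hold in expectation. The lower bound extends that of [5] to every dimension and every smoothness. We do not optimize the dependence of the constants on $d$ or on the kernel.

### 1.4 The idea

Van der Vaart and van Zanten [1, Theorem 2.1] bound entropy by a counting argument. A shift by an element $h$ of the reproducing kernel Hilbert space (RKHS) has a cost in probability that is controlled by $\|h\|_{\mathbb H}$. Shifted events that are disjoint have total probability at most one, so there cannot be many of them. The contraction rate then comes from balancing the entropy against $n\varepsilon^2$.

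We apply this argument to the events "the cube $Q$ contains a near-maximizer". A bump of bounded RKHS norm moves the true maximizer next to $Q$, and the resulting events are almost disjoint. It follows that the expected number of near-optimal cubes is bounded at every scale (Section 3). For Brownian motion, bounds of this kind go back to Grill, Valko and Munos [10]. Bounded entropy suggests the rate $n^{-1/2}$, and Sections 4 and 5 prove that Thompson sampling achieves it.

Those sections also use probability matching and the counting of rounds with large width, as in [3]. They bound selection bias by entropy and chaining, in the spirit of [13, 14]. The lower bound (Section 6) rests on a regularity estimate for the posterior mean that holds under every policy.

## 2. Preliminaries

The constants $c,C$ may change from line to line. They never depend on $\sigma$, on $\mathcal X$, on the policy or on time. Since (M) with $\nu>2$ is contained in (S), **from now on (M) means $\nu\le2$**. Set
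$$\alpha=\nu\ \text{ under (M)},\qquad \alpha=2\ \text{ under (S)},\qquad \alpha=\tfrac12\ \text{ under (W)},$$
and let $\varepsilon_j=2^{-j\alpha}$ and $\beta=d/\alpha$.

**Gaussian facts** (see [15]). Let $\mathbb H$ be the RKHS of $f$. To each $h\in\mathbb H$ corresponds a variable $Z_h\sim N(0,\|h\|_{\mathbb H}^2)$, linear in $h$, such that the Cameron–Martin formula holds:
$$\mathbb P(f+h\in A)=\mathbb E\big[1_A(f)\,e^{Z_h-\|h\|_{\mathbb H}^2/2}\big].\tag{1}$$
For $h=k(\cdot-x)$ we have $Z_h=f(x)$. If $f$ takes values in a separable Banach space, its norm has all exponential moments. Moreover, every ball centred at an element of $\mathbb H$ has positive probability. Under (S), Kolmogorov's criterion shows that $f$ takes values in $C^2([0,1]^d)$.

**Bumps.** Under (M), for $\varphi\in C_c^\infty(\mathbb R^d)$, $z\in\mathbb R^d$ and $0<\delta\le1$,
$$\big\|\delta^\alpha\varphi((\cdot-z)/\delta)\big\|_{\mathbb H}\le C_\varphi.\tag{2}$$
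Indeed, $\|h\|_{\mathbb H}^2\le C\int|\hat h|^2/S$. For this function the right side is at most $C\delta^{2\nu+d}\int|\hat\varphi(u)|^2(1+|u|/\delta)^{2\nu+d}du\le C_\varphi^2$. Under (W) we have $\|h\|_{\mathbb H}^2=\int_0^1(h')^2$, so (2) holds whenever the bump vanishes at $0$.

**The posterior.** Let $\mathcal F_t$ be generated by $(x_s,y_s)_{s\le t}$. Write $\mathbb E_t$, $\operatorname{Var}_t$ and $\operatorname{sd}_t$ for conditional moments, and set
$$\mu_t(x)=\mathbb E_tf(x),\qquad w_t(x)=\operatorname{sd}_tf(x)\le1.$$
Under any policy the posterior is Gaussian and is given by the fixed-design formulas. Further conditioning on $x_{t+1}$ does not change it.

Explicitly, let $Y$ be centred and jointly Gaussian with $f$, with $(Y,f)$ independent of the noise and the randomization. Then
$$\mathbb E_tY=\mathbf c^\top(\mathbf K+\sigma^2I)^{-1}\mathbf y,\qquad \operatorname{Var}Y-\operatorname{Var}_tY=\mathbf c^\top(\mathbf K+\sigma^2I)^{-1}\mathbf c\le\sigma^{-2}|\mathbf c|^2.\tag{3}$$
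Here $\mathbf K$ is the Gram matrix of the queries, and $\mathbf c_s$ is $\operatorname{Cov}(Y,f(z))$ evaluated at $z=x_s$. Equivalently, treating the realized queries as fixed points,
$$\operatorname{Var}_tY=\min_{a\in\mathbb R^t}\Big\{\operatorname{Var}\Big(Y-\sum_sa_sf(x_s)\Big)+\sigma^2|a|^2\Big\}.\tag{4}$$
In particular, posterior variances are nonincreasing in $t$.

**Local polynomials.** Partition $[0,1]^d$ into dyadic cubes of side $2^{-j}$, and let $\mathcal D_j$ be the set of those that meet $\mathcal X$. Let $P_j$ act on each cube as the $L^2$ projection onto polynomials of degree at most two. This space has dimension $D=\binom{d+2}2$.

By scaling, $P_j$ is bounded in the supremum norm on each cube, uniformly in $j$. Hence $P_jg\to g$ uniformly for continuous $g$. There is also a constant $K\ge1$ such that, for all $x,j,t$,
$$\operatorname{sd}_t\big(f(x)-P_jf(x)\big)\le K\varepsilon_j.\tag{5}$$
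It suffices to check this for $t=0$. In the stationary cases, Taylor expansion of $e^{i\omega\cdot x}$ bounds the variance by
$$C\int\min(1,2^{-j}|\omega|)^6S(\omega)\,d\omega\le C\varepsilon_j^2.$$
Under (W), $f(x)-P_jf(x)$ is an integral of increments over distances at most $2^{-j}$, against a measure of uniformly bounded total variation.

## 3. There are boundedly many near-optimal cubes

For $Q\in\mathcal D_j$ put $\Delta(Q)=\inf_{Q\cap\mathcal X}\Delta$. Let $N_j(u)$ be the number of $Q\in\mathcal D_j$ with $\Delta(Q)\le u$. Passing to parent cubes gives
$$N_j(u)\le2^{(j-i)d}N_i(u)\qquad(i\le j).\tag{6}$$

**Proposition 4.** For all $j\ge0$ and $u\ge0$, we have $\mathbb EN_j(u)\le C(1+u/\varepsilon_j)^\beta$.

*Proof.* We first show that $n_j=\mathbb EN_j(\varepsilon_j)$ is bounded. Let $A_Q$ be the set of continuous $g$ with $\sup_{Q\cap\mathcal X}g\ge\max_{\mathcal X}g-\varepsilon_j$. Then $n_j=\sum_Q\mathbb P(f\in A_Q)$.

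*Cases (M) and (W).* Suppose $\|h\|_{\mathbb H}^2\le B$ and $a>0$. Considering separately $Z_h\le aB$ and $Z_h>aB$ shows that
$$1\le e^{(a+1/2)B}e^{-Z_h-\|h\|_{\mathbb H}^2/2}+e^{-a^2B/2}e^{aZ_h-a^2\|h\|_{\mathbb H}^2/2}.$$
By (1), for every measurable set $A$,
$$\mathbb P(f\in A)\le e^{(a+1/2)B}\,\mathbb P(f-h\in A)+e^{-a^2B/2}\,\mathbb P(f+ah\in A).\tag{7}$$

Let $3Q$ be the open cube concentric with $Q$ and of three times its side. By (2), there is a function $h_Q$ such that

* $0\le h_Q\le2\varepsilon_j$, with $h_Q=2\varepsilon_j$ on $Q$ and $h_Q=0$ outside $3Q$;
* $\|h_Q\|_{\mathbb H}^2\le B$, for a constant $B>0$.

Under (W) we omit the leftmost interval, which contributes at most $1$ to $n_j$.

Suppose $g=f-h_Q\in A_Q$. Then $\sup_{Q\cap\mathcal X}f\ge\max_{\mathcal X}g+\varepsilon_j$, while $f=g$ outside $3Q$. Hence $x^*\in3Q$. This holds for at most $3^d$ cubes $Q$.

Suppose instead that $f+ah_Q\in A_Q$. Then $\Delta(Q)\le(1+2a)\varepsilon_j$.

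Choose $a$ with $1+2a=2^{l\alpha}$, where the integer $l\ge1$ is so large that $2^{ld}e^{-a^2B/2}\le1/2$. Summing (7) over $Q$ and using (6) gives, for $j\ge l$,
$$n_j\le1+3^de^{(a+1/2)B}+e^{-a^2B/2}\,\mathbb EN_j(\varepsilon_{j-l})\le C+\tfrac12n_{j-l}.$$
Since $n_j\le2^{ld}$ for $j<l$, the sequence is bounded.

*Case (S).* Since $k$ has a spectral density, $k(y)<1$ for $y\ne0$, and $\nabla^2k(0)$ is negative definite. Thus $c|y|^2\le1-k(y)\le C|y|^2$ for $|y|\le\sqrt d$.

Let $z_Q$ be the centre of $Q$ and let $h_Q=k(\cdot-z_Q)$. If $g=f-h_Q\in A_Q$, then
$$\max_{\mathcal X}g+1-C4^{-j}\le f(x^*)\le\max_{\mathcal X}g+1-c|x^*-z_Q|^2.$$
So $|x^*-z_Q|\le C2^{-j}$, which holds for a bounded number of cubes. Applying (1) to the sets $A_Q+h_Q$ gives
$$n_j=\sum_Q\mathbb E\big[1_{A_Q}(f-h_Q)e^{f(z_Q)-1/2}\big]\le C\,\mathbb Ee^{\|f\|_\infty}\le C.$$

*General $u$.* The case $u\le\varepsilon_j$ is now immediate. If $u>1$, use $N_j(u)\le2^{jd}=\varepsilon_j^{-\beta}$. Otherwise apply (6) with the largest $i$ such that $\varepsilon_i\ge u$. ∎

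## 4. Regret is controlled by the width at the maximizer

In Sections 4 and 5 the policy is Thompson sampling. Given $\mathcal F_t$, the query $x_{t+1}$ is independent of $f$ and has the same law as $x^*$. Therefore
$$r_t:=\mathbb E\Delta(x_{t+1})=\mathbb E\big[(f-\mu_t)(x^*)\big].\tag{8}$$
In these two sections $\|\cdot\|_p$ denotes the $L^p$ norm over all the randomness.

**Proposition 5.** For every $p>1$ and $t\ge0$, we have $r_t\le C_p\|w_t(x^*)\|_p$.

The usual union bound over a discretization would lose a factor $\sqrt{\log t}$ here. We avoid that loss by showing that the posterior law of $x^*$ has bounded entropy at the scale $\varepsilon_j\approx r_t$.

*Proof.* Write $r=r_t$ and assume $r>0$. Let $Q_j^*\in\mathcal D_j$ be the cube containing $x^*$. Put $\pi(Q)=\mathbb P(x^*\in Q\mid\mathcal F_t)$ and $\ell(z)=\sqrt{\log(2+z)}$.

*Step 1: entropy.* Let $a=1/(2+\beta)$ and $W_Q=1+\Delta(Q)/r$. Since $\mathbb P(x_{t+1}\in Q\mid\mathcal F_t,f)=\pi(Q)$,
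$$\mathbb E\sum_{Q\in\mathcal D_j}\pi(Q)W_Q\le2.$$
Grouping the cubes by $2^i\le W_Q<2^{i+1}$ and using Proposition 4,
$$\mathbb E\sum_QW_Q^{-1-\beta}\le\sum_{i\ge0}2^{-i(1+\beta)}\,\mathbb EN_j(2^{i+1}r)\le C(1+r/\varepsilon_j)^\beta.$$
We have $(1-a)/a=1+\beta$ and $a\beta<1$. Hölder's inequality therefore gives
$$\mathbb E\,\pi(Q_j^*)^{-a}=\mathbb E\sum_Q\pi(Q)^{1-a}\le2^{1-a}\Big(\mathbb E\sum_QW_Q^{-1-\beta}\Big)^a\le C(1+r/\varepsilon_j).\tag{9}$$

*Step 2: selection.* Let $G$ be a process that, given $\mathcal F_t$, is centred Gaussian and is a polynomial of degree at most two on each $Q\in\mathcal D_j$. It may be correlated with $x^*$.

On each $Q$, expand $G$ in at most $D$ conditionally independent standard normal variables, and let $\chi_Q$ be their Euclidean norm. Then
$$|G(x)|\le\chi_Q\,v(x)\quad(x\in Q),\qquad \mathbb E_te^{\chi_Q^2/4}\le2^{D/2},$$
where $v(x)=\operatorname{sd}_tG(x)$. Write $\chi=\chi_{Q_j^*}$. Since $\pi$ is $\mathcal F_t$-measurable,
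$$\mathbb E\big[\pi(Q_j^*)e^{\chi^2/4}\big]\le\mathbb E\sum_Q\pi(Q)e^{\chi_Q^2/4}\le2^{D/2}.$$
By Cauchy–Schwarz, Jensen's inequality and (9),
$$\mathbb Ee^{a\chi^2/8}\le\Big(\mathbb E\big[(\pi(Q_j^*)e^{\chi^2/4})^a\big]\Big)^{1/2}\Big(\mathbb E\,\pi(Q_j^*)^{-a}\Big)^{1/2}\le C(1+r/\varepsilon_j).$$
Hence $\|\chi\|_q\le C_q\,\ell(r/\varepsilon_j)$ for every finite $q$. Hölder's inequality now yields
$$\mathbb E|G(x^*)|\le C_p\,\ell(r/\varepsilon_j)\,\|v(x^*)\|_p.\tag{10}$$

*Step 3: chaining.* Let $g=f-\mu_t$ and $s=\|w_t(x^*)\|_p$. For any $J\ge0$,
$$g=P_Jg+\sum_{j>J}(P_j-P_{j-1})g.$$
By (5), $\operatorname{sd}_tP_Jg(x)\le w_t(x)+K\varepsilon_J$ and $\operatorname{sd}_t\big((P_j-P_{j-1})g(x)\big)\le C\varepsilon_j$. Applying (10) to each term and using (8),
$$r\le C(s+\varepsilon_J)\,\ell(r/\varepsilon_J)+C\sum_{j>J}\varepsilon_j\,\ell(r/\varepsilon_j)\le C_0(s+\varepsilon_J)\,\ell(r/\varepsilon_J).$$

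We have $r\le2\mathbb E\|f\|_\infty$. So we can fix a constant $\tau>0$ with $\tau r\le1$ and $C_0\tau\,\ell(2^\alpha/\tau)\le1/2$. Choose $J$ with $2^{-\alpha}\tau r<\varepsilon_J\le\tau r$. The last display becomes $r\le Cs+r/2$. ∎

## 5. Proof of Theorem 1

Set
$$\kappa=D+\beta,\qquad\gamma=\frac1{1-\zeta}\in(1,2],\qquad\theta=\frac{\gamma-1}{\kappa+1},\qquad p=1+\frac\theta2.$$
Let $s_n=\|w_n(x^*)\|_p$. This sequence is nonincreasing and is bounded by $1$.

**Lemma 6.** For $n\ge1$, $0<\lambda\le1$ and $L\ge1$,
$$\mathbb P\big(w_{2n}(x^*)>\lambda\big)\le\frac{Cs_n}{L\lambda}+\frac{CL^\kappa}{n}\Big(1+\frac{\sigma^2}{\lambda^2}\Big).$$

*Proof.* For $t\ge n$, both $w_t$ and $w_n$ are $\mathcal F_t$-measurable. So $w_t(x_{t+1})$ has the law of $w_t(x^*)$, and $w_n(x_{t+1})$ has the law of $w_n(x^*)$.

Let $U$ be the number of $t\in\{n,\dots,2n-1\}$ such that
$$w_t(x_{t+1})>\lambda,\qquad w_n(x_{t+1})\le L\lambda,\qquad\Delta(x_{t+1})\le L\lambda.$$
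By monotonicity of the width, Markov's inequality and Proposition 5,
$$\begin{aligned}n\,\mathbb P(w_{2n}(x^*)>\lambda)&\le\sum_{t=n}^{2n-1}\mathbb P(w_t(x_{t+1})>\lambda)\\&\le\mathbb EU+\sum_{t=n}^{2n-1}\frac{s_n+r_t}{L\lambda}\le\mathbb EU+\frac{Cns_n}{L\lambda}.\end{aligned}\tag{11}$$

We bound $U$ pathwise. Let $j$ be the least integer with $K\varepsilon_j\le\lambda/8$, so that $\varepsilon_j\ge c\lambda$. All the queries counted by $U$ lie in the $N_j(L\lambda)$ cubes with $\Delta(Q)\le L\lambda$.

Fix such a cube $Q$ and put $g=f-\mu_n$. Regard $g(x)$ and $P_jg(x)$ as vectors in $L^2$ of the posterior at time $n$. The vectors $P_jg(x)$, $x\in Q$, span a space of dimension at most $D$. By (5), each is within $\lambda/8$ of $g(x)$. When $w_n(x)\le L\lambda$, the vector $P_jg(x)$ has norm at most $2L\lambda$.

A ball of radius $2L\lambda$ in dimension $D$ is covered by $(33L)^D$ balls of radius $\lambda/8$. So $\{x\in Q:w_n(x)\le L\lambda\}$ splits into at most $(33L)^D$ cells, within each of which
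$$\operatorname{sd}_n\big(f(x)-f(x')\big)\le\lambda/2.$$

Suppose $m\ge1$ of the points $x_{n+1},\dots,x_t$ lie in the cell of $x$. Apply (4) with the posterior at time $n$ as the prior, giving weight $1/m$ to each of these points. This shows that
$$w_t(x)^2\le\lambda^2/4+\sigma^2/m.$$
Each cell therefore contributes at most $1+2\sigma^2/\lambda^2$ to $U$. Hence
$$U\le N_j(L\lambda)\,(33L)^D\,(1+2\sigma^2/\lambda^2).$$
Proposition 4 gives $\mathbb EN_j(L\lambda)\le CL^\beta$. Substituting in (11) proves the lemma. ∎

Let $b_n=\sigma n^{-1/2}+n^{-1/\gamma}$. For $b_n\le\lambda\le1$ we have
$$\frac1n\Big(1+\frac{\sigma^2}{\lambda^2}\Big)\le2\Big(\frac{b_n}\lambda\Big)^\gamma.$$
Let $L_0\ge1$, and put $\lambda_0=s_n/L_0+L_0^\kappa b_n$. For $u\ge1$, apply Lemma 6 with $\lambda=u\lambda_0$ and $L=L_0u^\theta$. This gives
$$\mathbb P\big(w_{2n}(x^*)>u\lambda_0\big)\le Cu^{-1-\theta}+Cu^{\theta\kappa-\gamma}\le Cu^{-1-\theta},$$
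with $C$ independent of $L_0$. (If $u\lambda_0>1$, the probability is zero.)

Since $p<1+\theta$, integrating the tail gives $s_{2n}\le C_1\lambda_0$, with $C_1\ge1$ independent of $L_0$. Taking $L_0=4C_1$, we obtain
$$s_{2n}\le\tfrac14s_n+Cb_n.$$
Since $b_n\le2b_{2n}$, it follows that $s_{2n}/b_{2n}\le\frac12\,s_n/b_n+C$. Also $s_1\le1\le b_1$. Thus $s_n\le Cb_n$ when $n$ is a power of two, and by monotonicity for all $n\ge1$.

Proposition 5 now gives $\mathbb E\Delta(x_t)=r_{t-1}\le Cb_t$ for $t\ge2$. For $t=1$, use $r_0\le2\mathbb E\|f\|_\infty$. Summing over $t$ completes the proof. ∎

## 6. Proof of Theorem 2

Now let $\mathcal X=[0,1]^d$, and let the policy be arbitrary. Put
$$\eta=\sigma/\sqrt T,\qquad\delta=\eta^{1/\alpha}.$$
It suffices to treat $\eta\le\eta_0$ for a small constant $\eta_0$. Indeed, a policy can simulate a larger noise level by adding independent noise, so the optimal regrets are nondecreasing in $\sigma$. In particular we may assume $\delta\le1/4$.

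### 6.1 Reduction

Write $\mu=\mu_T$. Let $\hat x$ be its lexicographically first maximizer on $\mathcal X$, and put $\Gamma(x)=\mu(\hat x)-\mu(x)$. Then $\Gamma\ge0$ on $\mathcal X$. Conditioning on the data gives
$$\mathbb ER_T=T\,\mathbb E\Delta(\hat x)+\mathbb E\sum_{t\le T}\Gamma(x_t).$$
In the same way, $\mathbb E\Delta(z)\ge\mathbb E\Delta(\hat x)$ for every recommendation $z$. So it suffices to prove that $\mathbb E\Delta(\hat x)\ge c\eta$.

We may assume that $\mathbb E\Delta(\hat x)\le\eta$. When $\alpha=2$, only the cumulative bound is claimed, so in that case we may also assume
$$\mathbb E\sum_{t\le T}\Gamma(x_t)\le\mathbb ER_T\le T\eta.\tag{12}$$

Call the data *$B$-ambiguous* if there are $x'\in\mathcal X$ and $h\in\mathbb H$ with
$$\Gamma(x')\le B\eta,\qquad|h(x')-h(\hat x)|\ge\eta,\qquad\|h\|_{\mathbb H}^2+\sigma^{-2}\sum_{t\le T}h(x_t)^2\le B.\tag{13}$$

Fix such data. For any $a\in\mathbb R^T$, split $h(x')-h(\hat x)$ into $h(x')-h(\hat x)-\sum_ta_th(x_t)$ and $\sum_ta_th(x_t)$. The reproducing property, Cauchy–Schwarz and (4) give
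$$\eta^2\le B\operatorname{Var}_T\big(f(x')-f(\hat x)\big).$$
Under the posterior, $f(x')-f(\hat x)$ is thus Gaussian, with mean at least $-B\eta$ and standard deviation at least $\eta/\sqrt B$. Therefore, with $\xi$ standard normal,
$$\mathbb E_T\Delta(\hat x)\ge\mathbb E_T\big(f(x')-f(\hat x)\big)_+\ge\eta\,\mathbb E\big(\xi/\sqrt B-B\big)_+.$$

**It remains to find constants $B$ and $c>0$, and an event of probability at least $c$ on which the data are $B$-ambiguous.**

### 6.2 Regularity of the posterior mean

**Lemma 7.** Under (M) or (W), for every policy there is a random variable $M\ge1$ with $\mathbb EM\le C$ such that the following hold.

(a) If $\alpha<2$, then $|\mu(x+y)+\mu(x-y)-2\mu(x)|\le M\eta$ whenever $|y|\le\delta$ and $x\pm y\in\mathcal X$.

(b) If $\alpha=2$, then $\mu\in C^2$, $\|\nabla^2\mu\|_\infty\le M/\delta$, and
$$\|\nabla^2\mu(x+y)-\nabla^2\mu(x)\|\le M(1+|y|/\delta).$$

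*Proof.* Let $Y$ be as in (3). Then $\mathbb E_tY$ is a martingale. Given $\mathcal F_{t-1}$ and $x_t$, its increment $d_t$ is centred Gaussian with variance $V_t=\operatorname{Var}_{t-1}Y-\operatorname{Var}_tY$. For $q\ge2$, the Burkholder–Rosenthal inequality [16] states that
$$\mathbb E\Big|\sum_td_t\Big|^q\le C_q\Big(\mathbb E\Big(\sum_tV_t\Big)^{q/2}+\sum_t\mathbb E|d_t|^q\Big).$$
Here $\mathbb E|d_t|^q=C_q\mathbb EV_t^{q/2}$ and $\sum_tV_t^{q/2}\le(\sum_tV_t)^{q/2}$. Hence
$$\mathbb E|\mathbb E_TY|^q\le C_q\,\mathbb E\big(\operatorname{Var}Y-\operatorname{Var}_TY\big)^{q/2}.\tag{14}$$

*Case (M).* Let $S_0$ be $S$ restricted to $|\omega|\le1$. For $j\ge1$, let $S_j$ be $S$ restricted to $2^{j-1}<|\omega|\le2^j$. Realize $f$ as the sum of independent stationary processes $f_j$ on $\mathbb R^d$, with spectral densities $S_j$ and covariances $k_j$. Put
$$m_j(x)=\mathbb E_Tf_j(x),\qquad v_j(x)=\operatorname{Var}f_j(x)-\operatorname{Var}_Tf_j(x).$$
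By (3), $m_j$ is a finite linear combination of translates of $k_j$, and $\mu=\sum_jm_j$.

We have $v_j\le k_j(0)\le C\varepsilon_j^2$. By (3) and Plancherel's theorem,
$$\int_{\mathbb R^d}v_j\le\frac T{\sigma^2}\int_{\mathbb R^d}k_j^2\le C\eta^{-2}2^{-jd}\varepsilon_j^4.$$
Integrating (14) over $x$ therefore gives
$$\mathbb E\int_{\mathbb R^d}|m_j|^q\le C_q\,2^{-jd}\varepsilon_j^q\,(\varepsilon_j/\eta)^2.$$

The Fourier transform of $m_j$ is supported in $|\omega|\le2^j$. So $m_j=m_j*2^{jd}\phi(2^j\cdot)$ for a fixed Schwartz function $\phi$. By Hölder's inequality, $\|\nabla^lm_j\|_\infty\le C2^{jl+jd/q}\|m_j\|_{L^q(\mathbb R^d)}$.

Put $z_j=2^j\delta$ and $\alpha'=\alpha(1+2/q)$. Since $\varepsilon_j/\eta=z_j^{-\alpha}$, we obtain
$$\mathbb E\|\nabla^lm_j\|_\infty\le C_{q,l}\,\eta\,\delta^{-l}z_j^{\,l-\alpha'}\qquad(l\ge0).\tag{15}$$

*Case (W).* Use the Lévy–Ciesielski expansion
$$f(x)=Y_0x+\sum_{j\ge0}\sum_{Q\in\mathcal D_j}Y_Q\Lambda_Q(x).$$
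The coefficients are independent standard normal variables, and $\Lambda_Q$ is the tent function on $Q$ of height $\varepsilon_j/2$. By (3), the numbers $v_Q=1-\operatorname{Var}_TY_Q\in[0,1]$ satisfy $\sum_{Q\in\mathcal D_j}v_Q\le(\varepsilon_j/\eta)^2$. Then (14) gives
$$\mathbb E\max_{Q\in\mathcal D_j}|\mathbb E_TY_Q|\le C_q(\varepsilon_j/\eta)^{2/q}.$$
So $m_j=\sum_{Q\in\mathcal D_j}(\mathbb E_TY_Q)\Lambda_Q$ satisfies (15) for $l=0,1$. The linear term does not affect second differences.

*Proof of (a).* Take $l=2$ under (M) and $l=1$ under (W). Choose $q$ so large that $\alpha'<l$. Every second difference in (a) is at most
$$C\sum_{z_j\le1}\delta^l\|\nabla^lm_j\|_\infty+4\sum_{z_j>1}\|m_j\|_\infty.$$
By (15), this has expectation at most $C\eta$.

*Proof of (b).* Take $q=8$, so that $\alpha'=5/2$. Since $\eta=\delta^2$, (15) gives
$$\mathbb E\sum_{z_j>1}\|\nabla^2m_j\|_\infty\le C,\qquad\mathbb E\sum_{z_j\le1}\|\nabla^3m_j\|_\infty\le\frac C\delta,\qquad\mathbb E\sum_{j\ge0}\|\nabla^2m_j\|_\infty\le\frac C{\sqrt\delta}.$$
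These three bounds imply (b). ∎

### 6.3 Constructing the alternative

Let $x_0$ be the centre of $\mathcal X$. Fix a smooth function $\psi$ with $0\le\psi\le1$, equal to $1$ on the unit ball and to $0$ for $|x|\ge2$. Below, $M_0\ge1$ is a sufficiently large constant, and $\eta_0$ is chosen after $M_0$.

Under (M) or (W), the function $\psi(8(\cdot-x_0))$ lies in $\mathbb H$. With some probability $p_0>0$, the path $f$ is uniformly within $1/4$ of it. In that case $\Delta(x)\ge1/2$ whenever $|x-x_0|\ge1/4$. Since $\mathbb P(\Delta(\hat x)\ge1/2)\le2\eta$, for small $\eta_0$ we get
$$\mathbb P\big(|\hat x-x_0|<1/4\big)\ge p_0/2.\tag{16}$$

**Case 1: (W), or (M) with $\nu<2$.** By (16) and Markov's inequality, with probability at least $p_0/4$ we have $|\hat x-x_0|<1/4$ and $M\le M_0$. Work on this event.

The points $\hat x\pm\delta e_1$ lie in $\mathcal X$. So $\Gamma$ is nonnegative at both, and by Lemma 7(a) the two values sum to at most $M_0\eta$. Take
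$$x'=\hat x+\delta e_1,\qquad h(x)=\eta\,\psi\big(2(x-\hat x)/\delta\big).$$
Then $h(\hat x)-h(x')=\eta$, and $\|h\|_{\mathbb H}\le C$ by (2). Also $\sigma^{-2}\sum_th(x_t)^2\le T\eta^2/\sigma^2=1$. Thus (13) holds.

This case does not use (12), so it also proves the claim about recommendations.

**Case 2: (M) with $\nu=2$.** Here $\delta^2=\eta$. By (12), (16) and Markov's inequality, with probability at least $p_0/4$,
$$|\hat x-x_0|<1/4,\qquad M\le M_0,\qquad\sum_t\Gamma(x_t)\le M_0T\eta.$$
Work on this event. Then $\nabla\mu(\hat x)=0$, and $H=-\nabla^2\mu(\hat x)$ is positive semidefinite. Lemma 7(b) gives
$$\big|\Gamma(\hat x+y)-\tfrac12y^\top Hy\big|\le\tfrac12M_0|y|^2(1+|y|/\delta).\tag{17}$$

Let $e$ be a unit eigenvector for the least eigenvalue of $H$. Put $A=\max(1,\lambda_{\min}(H))$ and $\rho=\delta\sqrt A$. By Lemma 7(b), $\rho^2\le M_0\delta\le1$ for small $\eta_0$. Take
$$x'=\hat x+\frac{\delta}{\sqrt A}\,e,\qquad h(\hat x+y)=\rho\,\langle e,y\rangle\,\psi(y/\rho).$$
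By (17), $\Gamma(x')\le(\frac12+M_0)\eta$. Also $h(x')-h(\hat x)=\eta$. Applying (2) at scale $\rho$ to the functions $u\mapsto u_i\psi(u)$ gives $\|h\|_{\mathbb H}\le C$.

The function $h(\hat x+y)$ vanishes for $|y|\ge2\rho$. For $|y|\le2\rho$ we have
$$h(\hat x+y)^2\le\eta A|y|^2,\qquad 1+|y|/\delta\le3\sqrt A.$$
There are two possibilities.

* If $\sqrt A\ge6M_0$, then (17) gives $\Gamma(\hat x+y)\ge A|y|^2/4$ for $|y|\le2\rho$. So $h^2\le4\eta\Gamma$ on $\mathcal X$.
* If $\sqrt A<6M_0$, then $h^2\le4A^2\eta^2\le C\eta^2$.

In both cases $\sum_th(x_t)^2\le CT\eta^2=C\sigma^2$. Thus (13) holds.

**Case 3: (S).** The function $k(\cdot-x_0)\in\mathbb H$ has a unique maximum at $x_0$, with negative definite Hessian. Every function in a small enough $C^2$-ball around it is strongly concave on a fixed neighbourhood of $x_0$. Outside that neighbourhood, it stays a fixed amount below its maximum. Hence, with some probability $p_1>0$,
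$$|x^*-x_0|\le1/8,\qquad\Delta(x)\ge c|x-x^*|^2\quad\text{for all }x\in\mathcal X.$$

By Jensen's inequality, $\mathbb E\sup_{\mathcal X}\|\nabla^2\mu\|\le\mathbb E\sup_{\mathcal X}\|\nabla^2f\|<\infty$. So by (12) and Markov's inequality, with probability at least $p_1/2$ the last display holds together with
$$\sup_{\mathcal X}\|\nabla^2\mu\|\le M_0,\qquad\Delta(\hat x)\le M_0\eta,\qquad R_T\le M_0T\eta.$$
On this event, $|\hat x-x^*|^2\le C\eta$ and $\sum_t|x_t-\hat x|^2\le CT\eta$. For small $\eta_0$ we have $|\hat x-x_0|<1/4$, and so $\nabla\mu(\hat x)=0$. Take
$$x'=\hat x+\sqrt\eta\,e_1,\qquad h(x)=\frac{2\sqrt\eta}{|\partial_1^2k(0)|}\,\partial_1k(x-\hat x).$$

Then $\Gamma(x')\le M_0\eta/2$ and $h(\hat x)=0$, and $|h(x')|\ge\eta$ for small $\eta_0$. We have $\|h\|_{\mathbb H}^2\le C\eta\int\omega_1^2S(\omega)\,d\omega\le C$. Finally $|h(x)|\le C\sqrt\eta\,|x-\hat x|$, so $\sum_th(x_t)^2\le CT\eta^2=C\sigma^2$. Thus (13) holds.

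In every case the data are $B$-ambiguous, for a constant $B$, with probability bounded below. By Section 6.1 this proves Theorem 2. ∎

Corollary 3 follows from Theorems 1 and 2, because $T^\zeta\le\sigma\sqrt T\le T$ in the stated range.

## References

1. A. W. van der Vaart and J. H. van Zanten. Rates of contraction of posterior distributions based on Gaussian process priors. *Ann. Statist.* 36 (2008), 1435–1463.
2. N. Srinivas, A. Krause, S. Kakade and M. Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. *ICML*, 2010. arXiv:0912.3995.
3. D. Russo and B. Van Roy. Learning to optimize via posterior sampling. *Math. Oper. Res.* 39 (2014), 1221–1243.
4. S. Vakili, K. Khezeli and V. Picheny. On information gain and regret bounds in Gaussian process bandits. *AISTATS*, 2021. arXiv:2009.06966.
5. J. Scarlett. Tight regret bounds for Bayesian optimization in one dimension. *ICML*, 2018. arXiv:1805.11792.
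6. Z. Wang, V. Y. F. Tan and J. Scarlett. Tight regret bounds for noisy optimization of a Brownian motion. *IEEE Trans. Signal Process.* 70 (2022). arXiv:2001.09327.
7. S. Iwazaki. Improved regret bounds for Gaussian process upper confidence bound in Bayesian optimization. *NeurIPS*, 2025. arXiv:2506.01393.
8. S. Takeno and S. Iwazaki. On regret bounds of Thompson sampling for Bayesian optimization. arXiv:2603.09276, 2026.
9. S. Shekhar and T. Javidi. Gaussian process bandits with adaptive discretization. *Electron. J. Stat.* 12 (2018). arXiv:1712.01447.
10. J.-B. Grill, M. Valko and R. Munos. Optimistic optimization of a Brownian. *NeurIPS*, 2018.
11. *Sharp bounds for near-maximizers of Gaussian processes.* arXiv:2611.16233, 2026.
12. *Posterior-width UCB: nearly tight Bayesian cumulative regret bound via sharp exploration coefficients.* arXiv:2612.11358, 2026.
13. D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. *AISTATS*, 2016.
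14. A. Asadi, E. Abbe and S. Verdú. Chaining mutual information and tightening generalization bounds. *NeurIPS*, 2018.
15. V. I. Bogachev. *Gaussian Measures.* American Mathematical Society, 1998.
16. D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1 (1973), 19–42.
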